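\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\true}{\texttt{true}}
\newcommand{\false}{\texttt{false}}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Recognizing a Hilbert class polynomial from its trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cremona and Sutherland gave two algorithms for recognizing Hilbert class polynomials, one conditional on the generalized Riemann hypothesis and one with a heuristic running time. We give an elementary proof that a single deterministic algorithm meets the time and space bounds of both, unconditionally. It reads the only possible discriminant from one coefficient of the input and then checks this candidate.
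\end{abstract}

\maketitle

\section{Introduction}

The geometric endomorphism ring of an elliptic curve $E$ over a number field is determined by the minimal polynomial of $j(E)$. If this is the \emph{Hilbert class polynomial} (HCP) $H_D$ of a discriminant $D<0$, then $E$ has complex multiplication (CM) and $\End(E)$ is the quadratic order of discriminant $D$. Otherwise $\End(E)=\Z$. Computing $\End(E)$ therefore comes down to two problems.

\medskip\noindent
\textbf{Problem 1:} Decide whether a given monic $H\in\Z[X]$ is an HCP.

\smallskip\noindent
\textbf{Problem 2:} When it is, find the discriminant $D$ with $H=H_D$.
\medskip

Write $h$ for the degree of $H$ and $|H|$ for the logarithm of the largest absolute value of its coefficients. In complexity bounds we read $|H|$ as $\max(|H|,1)$, and we count bit operations with random access to memory.

For irreducible $H$, Cremona and Sutherland \cite[Theorems 1 and 2]{CS} prove two results. Under the generalized Riemann hypothesis (GRH), they solve Problem 1 deterministically in $(h^2|H|)^{1+o(1)}$ time and $(h|H|)^{1+o(1)}$ space. They also solve both problems by a Las Vegas algorithm whose expected time and space are $h(h+|H|)^{1+o(1)}$ under GRH and further heuristics. We obtain all of these guarantees, with no hypothesis, by replacing their two algorithms with a simpler one.

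\begin{theorem}\label{thm:main}
Let $H\in\Z[X]$ be monic of degree $h\ge1$, and put $n\coloneqq h+|H|$. The deterministic Algorithm~\ref{alg} returns \true{} and $D$ if $H=H_D$, and returns \false{} if $H$ is not an HCP. It needs at most
\[
hn(\log n)^{2+o(1)}\ \text{time}\qquad\text{and}\qquad hn(\log n)^{1+o(1)}\ \text{space}.
\]
Its time and space are also at most $(h|H|)^{1+o(1)}$.
\end{theorem}

The displayed bounds cover the finer heuristic estimates of \cite[\S4]{CS} as well, including their logarithmic factors. The input need not be irreducible.

The idea is that one root of $H_D$ has size about $e^{\pi\sqrt{|D|}}$ and dwarfs all the others together. The sum $t$ of the roots, which up to sign is a coefficient of the input, approximates this root so well that
\[
|D|\ \text{ is the integer nearest to }\ (\log|t|)^2/\pi^2\qquad\text{whenever } |D|\ge15.
\]
So there is just one candidate $D$, and it remains to compute $H_D$ and compare it with $H$. Checking the degree and size of $H_D$ beforehand keeps this affordable even when the candidate is wrong. The computation of $H_D$ is well studied, but we include a proof of the bound we need. Section~\ref{sec:old} gives the sources of the ideas used.

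\section{Theoretical background}

\subsection{Basic CM facts}

Let $D<0$ with $D\equiv0,1\pmod 4$, and put $A\coloneqq\sqrt{|D|/3}$. A \emph{form} is a triple of integers $Q=(a,b,c)$ with $a>0$, $b^2-4ac=D$ and $\gcd(a,b,c)=1$. It is \emph{reduced} if $|b|\le a\le c$, with $b\ge0$ when either inequality is an equality. Reduced forms have $a\le A$, and exactly one has $a=1$. Their number is the class number $h(D)$, and
\[
H_D(X)=\prod_{Q\text{ reduced}}(X-j_Q)\in\Z[X],\qquad j_Q\coloneqq j(\tau_Q),\qquad \tau_Q\coloneqq\frac{-b+\sqrt D}{2a};
\]
see \cite[\S\S2, 7, 13]{Cox}. The discriminants with $|D|<15$ have the following HCPs \cite[\S12]{Cox}:
\begin{equation}\label{eq:small}
\begin{array}{c|cccccc}
D&-3&-4&-7&-8&-11&-12\\\hline
H_D&X&X-1728&X+3375&X-8000&X+32768&X-54000
\end{array}
\end{equation}

Two crude upper bounds on the class number will suffice:
\begin{equation}\label{eq:h}
h(D)\le|D|/3\qquad\text{and}\qquad h(D)\le|D|^{1/2+o(1)}.
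\end{equation}
The first holds because each $a\le A$ allows only $a$ values of $b\in(-a,a]$ with $b\equiv D\pmod 2$. The second holds because $|b|\le A$ and $a$ divides $b^2-D$, which has $|D|^{o(1)}$ divisors.

For $\tau$ in the standard fundamental domain, the Fourier expansion of $j$ shows that $|j(\tau)|$ is within $2079$ of $e^{2\pi\operatorname{Im}\tau}$ \cite[Lemma 1]{BMZ}. Hence every reduced form satisfies
\begin{equation}\label{eq:j}
\Bigl|\,|j_Q|-e^{\pi\sqrt{|D|}/a}\Bigr|\le2079.
\end{equation}

\subsection{The trace}

\begin{proposition}\label{prop:trace}
If $|D|\ge15$, the sum $t$ of the roots of $H_D$ is nonzero and
\[
\Bigl|\frac{(\log|t|)^2}{\pi^2}-|D|\Bigr|<\frac14.
\]
\end{proposition}

\begin{proof}
Put $x=\pi\sqrt{|D|}$. One reduced form has $a=1$ and the others have $a\ge2$, so \eqref{eq:h} and \eqref{eq:j} give $|t|=e^x(1+\theta)$ with
\[
|\theta|\sqrt{|D|}\ \le\ \frac{x^3}{3\pi^3}\bigl(e^{-x/2}+2079e^{-x}\bigr).
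\]
The right side decreases for $x\ge6$ and equals $0.253\ldots$ at $|D|=15$. Thus $|\theta|\le0.26/\sqrt{|D|}<0.07$. It follows that $t\ne0$ and $(\log|t|)/\pi=\sqrt{|D|}+\delta$, where $|\delta|\le|\theta|/(0.93\pi)\le0.09/\sqrt{|D|}$. Squaring gives an error of at most $0.18+\delta^2<1/4$.
\end{proof}

\subsection{Listing reduced forms}

The candidate $D$ supplied by Proposition~\ref{prop:trace} may have a class number far larger than $h$, so we must avoid trying all pairs $(a,b)$.

\begin{proposition}\label{prop:forms}
Given $D$ and $h\ge1$, one can decide whether $h(D)=h$, and list the reduced forms if so, in $h\sqrt{|D|}(\log|D|)^{2+o(1)}$ time and $O\bigl((h+\sqrt{|D|})\log|D|\bigr)$ space.
\end{proposition}

\begin{proof}
We count arithmetic operations and gcds on integers of $O(\log|D|)$ bits, each of which takes $(\log|D|)^{1+o(1)}$ time \cite[Ch.~1, 2]{BZ}. Call a positive integer $a\le A$ \emph{admissible} if it is the first entry of some form. A direct search through $-a<b\le a$ decides this, and finds all reduced forms with first entry $a$, in $O(a)$ operations.

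Write $b=2u+D$ and $f(u)=(b^2-D)/4$, so that $f\in\Z[u]$ has discriminant $D$ and $f'(u)=b$. Then $a$ is admissible if and only if some $u$ satisfies
\[
p^k\mid f(u)\quad\text{and}\quad p\nmid\gcd\bigl(f'(u),f(u)/p^k\bigr)\qquad\text{for every prime power }p^k\parallel a.
\]
By the Chinese remainder theorem, this happens exactly when every $p^k\parallel a$ is admissible. For $p\nmid D$, Hensel's lemma shows that $p^k\le A$ is admissible exactly when the Kronecker symbol $\bigl(\frac Dp\bigr)$ is $1$. For each of the $O(\log|D|)$ primes dividing $D$, we test its powers by direct search; their sum is at most $2A$. A sieve therefore finds all admissible $a$ in $O(A\log|D|)$ operations.

Every admissible $a$ is the first or last entry of a reduced form. Indeed, take a form $(a,b,c)$ with $0\le b\le a$. Then $4ac\ge b^2+3a^2\ge4ab$, so $b\le c$, and one of $(a,b,c)$ and $(c,b,a)$ is reduced. Thus if more than $2h$ integers are admissible, we know that $h(D)>h$. Otherwise we run the direct search for each of them, stopping if $h+1$ reduced forms appear. This takes $O(hA)$ further operations.
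\end{proof}

\subsection{Explicit bounds}

The size of $H_D$ is controlled by the integer
\[
s(D)\coloneqq\sum_{(a,b,c)\text{ reduced}}\bigl\lceil\sqrt{|D|}/a\bigr\rceil.
\]
Each term is at least $2$, and one term has $a=1$, so $s(D)\ge2h(D)$ and $s(D)\ge\sqrt{|D|}$.

\begin{lemma}\label{lem:size}
We have $\prod_Q(1+|j_Q|)\le2^{6s(D)}$ and $s(D)\le4(h(D)+|H_D|)$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:j}, since $2080+e^{\pi m}\le2^{6m}$ for $m\ge2$. For the second, put $h=h(D)$. Landau's inequality \cite[Theorem 6.31]{GG} bounds $\prod_Q\max(1,|j_Q|)$ by the Euclidean norm of the coefficient vector of $H_D$. So \eqref{eq:j} gives
\[
e^{\pi(s(D)-h)}\le\prod_Q2080\max(1,|j_Q|)\le2080^h\sqrt{h+1}\,e^{|H_D|}\le e^{8h+|H_D|}.
\]
Now take logarithms and use $1+8/\pi<4$.
\end{proof}

\subsection{Computing Hilbert class polynomials}

We use two standard facts about arithmetic with $W$ bits of precision \cite{Brent,BZ}. A product, quotient or square root takes $W(\log W)^{1+o(1)}$ time. Computing $\pi$, or $e^z$ for bounded complex $z$, takes $W(\log W)^{2+o(1)}$ time and $W(\log W)^{1+o(1)}$ space.

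\begin{lemma}\label{lem:eval}
Given a reduced form $Q$ and an integer $P\ge\sqrt{|D|}$, one can compute $j_Q$ to within $2^{-P}$ in $P(\log P)^{2+o(1)}$ time and $P(\log P)^{1+o(1)}$ space.
\end{lemma}

\begin{proof}
Let $q=e^{\pi i\tau_Q}$, so that $|q|\le e^{-\pi\sqrt3/2}<1/15$. For $|z|\le1/15$ the series
\[
\alpha(z)=\sum_{m\in\Z}z^{m^2},\qquad\beta(z)=\sum_{m\ge0}z^{m(m+1)}
\]
differ from $1$ by at most $3|z|\le1/5$. Jacobi's theta constants are $\theta_2=2q^{1/4}\beta(q)$, $\theta_3=\alpha(q)$ and $\theta_4=\alpha(-q)$. Their duplication formulas and the identity $j=32(\theta_2^8+\theta_3^8+\theta_4^8)^3/(\theta_2\theta_3\theta_4)^8$ \cite[Ch.~2, 4]{BB} read
\begin{gather}
\alpha(z)^2=\alpha(z^2)^2+4z\beta(z^2)^2,\qquad\beta(z)^2=\alpha(z^2)\beta(z^2),\label{eq:dup}\\
q^2j_Q=\frac{\bigl(256q^2\beta(q)^8+\alpha(q)^8+\alpha(-q)^8\bigr)^3}{8\bigl(\beta(q)\alpha(q)\alpha(-q)\bigr)^8}.\label{eq:jtheta}
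\end{gather}

Work with $W=CP$ fractional bits, where $C$ is a large absolute constant, and let $k=\lceil\log_2W\rceil$. Compute $e^{\pi i\tau_Q/2^k}$, whose exponent is bounded, and square it $2k$ times to obtain $q,q^2,q^4,\ldots,q^{2^k}$. At $z=q^{2^k}$ both series equal $1$ to within $2^{-W}$. Descend from there to $z=\pm q$ by taking square roots in \eqref{eq:dup}. Each radicand is within $1/2$ of $1$, and the principal root is the correct one. Then evaluate \eqref{eq:jtheta}.

After the exponential, this takes $O(\log W)$ operations. All exact intermediate values are bounded by an absolute constant, and the divisor in \eqref{eq:jtheta} is bounded away from $0$. Each operation is therefore Lipschitz, with an absolute constant, on a neighbourhood of fixed radius about its exact arguments. So the total error, including rounding, is at most $W^{O(1)}2^{-W}$. Finally, dividing by $q^2$ loses at most $10P+O(1)$ bits, since $|q^2|\ge2^{-5P}$. For large enough $C$ the result is within $2^{-P}$ of $j_Q$. We store $O(\log W)$ numbers of $O(W)$ bits.
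\end{proof}

\begin{proposition}\label{prop:HD}
Put $h=h(D)$ and $s=s(D)$. Given the reduced forms, one can compute $H_D$ in $hs(\log s)^{2+o(1)}$ time and $hs(\log s)^{1+o(1)}$ space.
\end{proposition}

\begin{proof}
Measure polynomials by the sum of the absolute values of their coefficients; this norm is submultiplicative. Let $\varepsilon=2^{-8s}$, and use Lemma~\ref{lem:eval} to compute each $j_Q$ to within $\varepsilon$. Multiply the resulting linear factors in a balanced binary tree. Round each product to $8s+\lceil\log_2(h+1)\rceil$ fractional bits, which changes it by at most $\varepsilon$ in norm.

By induction on the tree, the error at a node involving $m$ roots is at most
\[
\bigl((1+\varepsilon)^{2m-1}-1\bigr)\prod(1+|j_Q|),
\]
with the product taken over those roots: multiplying the two children gives this bound with exponent $2m-2$, and the remaining factor $1+\varepsilon$ absorbs the rounding. By Lemma~\ref{lem:size}, the final error is at most $4h\varepsilon\,2^{6s}\le2s\,4^{-s}\le1/4$. Rounding to the nearest integers therefore yields $H_D$.

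Each of the $O(\log(2h))$ levels holds at most $2h$ coefficients of $O(s)$ bits. By Kronecker substitution \cite[\S8.4]{GG}, which turns polynomial products into integer products, a level costs $hs(\log hs)^{1+o(1)}$ time and space. Only two levels are kept at once, and $h\le s$. Adding the cost of the $h$ evaluations gives the stated bounds.
\end{proof}

\section{Existing algorithms}\label{sec:old}

The first algorithm of \cite{CS} uses a resultant with the modular polynomial $\Phi_\ell$ to count $\ell$-isogenies between roots of $H$. Its analysis draws on ring class fields, isogeny volcanoes, curves isogenous to their conjugates, explicit bounds under GRH, and computer verifications. The second looks for an ordinary reduction modulo a prime, computes its endomorphism ring to obtain $D$, and compares $H$ with $H_D$. Its running time rests on a heuristic form of the Chebotarev density theorem, among other assumptions. Of all this we retain only the final comparison.

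The closest precedent for our method is the \textsc{Magma} function \texttt{CMtest}, as described in \cite[\S3.1]{CS}. It recovers $D$ from the logarithm of an extreme real root of $H$, and its cost is dominated by finding the real roots. Armitage \cite{Armitage} also starts from a numerical root, at which he inverts the $j$-function; the cost reported for his test in \cite[\S3.5]{CS} is $(h^2|H|)^{1+o(1)}$ time and space. Our observation is that the trace can stand in for the root, so that no root of $H$ has to be found.

The supporting ideas are known. The dominant root is a standard tool in Diophantine work on singular moduli, as in \cite{BLP}, and far sharper asymptotics for traces than we need appear in \cite{AD}. Enge \cite{Enge} enumerates forms by working at each prime power dividing $a$, using probabilistic square roots; in Proposition~\ref{prop:forms}, knowing $h$ in advance lets us use direct search instead. The first bound of Lemma~\ref{lem:size} and Proposition~\ref{prop:HD} follow the complex analytic method of \cite{Enge}, with a rounding analysis of the kind given by Streng \cite{Streng}. The descent in Lemma~\ref{lem:eval} is the simplest case of the duplication method of Elkies and Kieffer \cite{EK}.

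\section{A new algorithm}

\begin{algorithm}\label{alg}
Given $H=X^h-tX^{h-1}+\cdots\in\Z[X]$, return \true{} and $D$ if $H=H_D$, and \false{} if $H$ is not an HCP.
\end{algorithm}

\noindent Let $B$ be the largest bit length of the absolute value of a coefficient of $H$.
\begin{enumerate}
\item If $H$ appears in \eqref{eq:small}, return \true{} and the corresponding $D$.
\item If $t=0$, return \false. Otherwise approximate $-(\log|t|)^2/\pi^2$ to within $1/4$ and round to a nearest integer $D$. Return \false{} unless $D\le-15$ and $D\equiv0,1\pmod4$.
\item Apply Proposition~\ref{prop:forms}, and return \false{} if $h(D)\ne h$.
\item Return \false{} if $s(D)>4(h+B)$.
\item Compute $H_D$ by Proposition~\ref{prop:HD}. Return \true{} and $D$ if it equals $H$, and \false{} if not.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The answer \true{} is given only after the equality $H=H_D$ has been checked. Conversely, suppose $H$ is an HCP not listed in \eqref{eq:small}. Step 2 finds its discriminant by Proposition~\ref{prop:trace}. It passes step 3, it passes step 4 by Lemma~\ref{lem:size} because $|H|\le B$, and it is accepted in step 5.

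Now let $H$ be arbitrary, and note that $B=O(|H|+1)$. Steps 1 and 2 take $O(hB)$ time, since step 2 needs only the bit length and the leading $O(\log(2B))$ bits of $t$. Any $D$ that it produces has $\sqrt{|D|}=O(B)$. Step 4 needs one integer square root and $O(h)$ divisions and additions. So by Proposition~\ref{prop:forms}, steps 1--4 take $hB(\log n)^{2+o(1)}$ time and $O(hB+n\log n)$ space. Step 5 is reached only when $h(D)=h$ and $s(D)=O(n)$, and then Proposition~\ref{prop:HD} gives $hn(\log n)^{2+o(1)}$ time and $hn(\log n)^{1+o(1)}$ space. This proves the displayed bounds.

For the last assertion, the cost of steps 1--4 is already at most $(hB)^{1+o(1)}$. If step 5 is reached, then \eqref{eq:h} gives $h=h(D)\le B^{1+o(1)}$. Hence $n\le B^{1+o(1)}$, and this step also costs at most $(hB)^{1+o(1)}$.
\end{proof}

\section{Numerical examples}

The following values illustrate Proposition~\ref{prop:trace}.

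\begin{center}
\begin{tabular}{rrrr}
\toprule
$D$&$h(D)$&$t$&$(\log|t|)^2/\pi^2$\\
\midrule
$-15$&$2$&$-191025$&$14.982$\\
$-20$&$2$&$1264000$&$20.000$\\
$-23$&$3$&$-3491750$&$22.998$\\
$-24$&$2$&$4834944$&$24.002$\\
$-32$&$2$&$52250000$&$32.000$\\
\bottomrule
\end{tabular}
\end{center}

We have not implemented Algorithm~\ref{alg} and make no claim about its practical speed. For an input such as $H_D+1$ with $h(D)\ge2$, which has the degree and trace of an HCP, the tests modulo primes in \cite{CS} are likely to give a faster rejection.

\end{document}
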